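\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Examples}[Lemma]{Examples}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\textbf{Large deviations beyond the Freidlin--Wentzell scale for singular stochastic Volterra integral equations}}
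\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a multidimensional stochastic Volterra integral equation with a fractional kernel of any Hurst index $H\in(0,1/2)$ and a possibly degenerate noise of small intensity $\eps$. Its solution can reach open sets of paths on which the Freidlin--Wentzell rate is infinite. We prove that such events obey a second large deviation principle in H\"older norm, at the speed $\eps^{-4/(1-2H)}$. The rate is the relaxed cost of a matrix-valued control that shifts the divergent It\^o--Stratonovich correction, and this cost is explicit. The upper and lower bounds match under a second-order spanning condition and for models with Gaussian volatility factors.
\end{abstract}

{\bf Keywords:} support of a measure, large deviations, singular Volterra process, renormalization, relative entropy, H\"older space.

\section{Rate functions via second-order flows}\label{S1}

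A support theorem says which paths a process can follow, and a large deviation principle says how unlikely it is to follow them. For a diffusion with small noise, both answers come from one family of controlled equations. Indeed, the flow of Stroock and Varadhan~\cite{SV} differs from that of Freidlin and Wentzell~\cite{FW} only by the Stratonovich correction, which vanishes with the noise. The same holds for Volterra equations with regular kernels, by the support theorem of Kalinin~\cite{Kal}, which builds on~\cite{CK}, and the large deviation principle of Nualart and Rovira~\cite{NR}.

For singular kernels the Freidlin--Wentzell principle, at the usual speed $\eps^{-2}$, is due to Zhang~\cite{Zha} and Jacquier and Pannier~\cite{JP}; see also Forde and Zhang~\cite{FZ} for rough volatility. However, the correction term in~\cite{Kal} contains the value of the kernel on the diagonal and is now infinite. Wong--Zakai approximations must therefore be renormalized, as shown by Bayer et al.~\cite{BFGMS}. In the related setting of singular stochastic partial differential equations, Chouk and Friz~\cite{CF} and Hairer and Sch\"onbauer~\cite{HS} found that the support can involve a whole family of renormalization constants, whereas the Freidlin--Wentzell rate does not see these constants at all~\cite{HW}. So one expects events that are possible but have infinite rate. We determine their exponential decay for Volterra equations, including the constant. We are not aware of an earlier large deviation principle at this scale.

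Let $T>0$, $d,m\in\mathbb N$ and $H\in(0,1/2)$. We set
\[
\alpha:=H+\tfrac12,\qquad q:=\frac1{1-\alpha}=\frac{2}{1-2H},\qquad K(t):=\frac{t^{\alpha-1}}{\Gamma(\alpha)}\one_{(0,\infty)}(t).
\]
For a fixed $\beta\in[0,H)$ let $C^\beta$ be the space of $\beta$-H\"older continuous paths $x:[0,T]\to\R^m$ with its usual norm $\|\cdot\|_\beta$, which is the supremum norm if $\beta=0$. Given $x_0\in\R^m$, $\eps\in(0,1)$ and a $d$-dimensional Brownian motion $W$ with augmented natural filtration $(\cF_t)$, we consider
\begin{equation}\label{SVIE}
X^\eps_t=x_0+\int_0^tK(t-s)b(X^\eps_s)\,ds+\eps\int_0^tK(t-s)\sigma(X^\eps_s)\,dW_s
\end{equation}
for $t\in[0,T]$, under the following standing condition:
\begin{enumerate}[label=(C.\arabic*),ref=C.\arabic*]
\item\label{C1} The map $b:\R^m\to\R^m$ is bounded and Lipschitz continuous, and $\sigma:\R^m\to\R^{m\times d}$ is twice continuously differentiable and bounded together with both derivatives.
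\end{enumerate}
Then~\eqref{SVIE} has a unique strong solution, whose paths are H\"older continuous of every order below $H$; see~\cite{Zha}. In particular, $X^\eps$ takes its values in a separable subspace of $C^\beta$.

With the columns $\sigma_1,\dots,\sigma_d$ of $\sigma$ and a matrix $A\in\R^{d\times d}$ we form the \emph{second-order field}
\[
\cS(x)A:=\sum_{k,l=1}^dA_{k,l}\,D\sigma_l(x)\sigma_k(x).
\]
If $A$ is a multiple of the identity, this is a multiple of the Stratonovich correction. For functions $u$, $A$ and $e$ on $[0,T]$ with values in $\R^d$, $\R^{d\times d}$ and $\R^m$, respectively, we study the equation
\begin{equation}\label{Flow}
x(t)=x_0+\int_0^tK(t-s)\big(b(x)+\sigma(x)u+\cS(x)A+e\big)(s)\,ds .
\end{equation}
We call $u$ and $A$ the \emph{first-} and \emph{second-order control} and $e$ the \emph{defect}.

\begin{Lemma}\label{Flow Lemma}
For square-integrable $u,A,e$ there is a unique continuous solution $x_{u,A,e}$ to~\eqref{Flow}. The map $(u,A,e)\mapsto x_{u,A,e}$ from $L^2$ to $C^\beta$ is Lipschitz continuous on bounded sets.
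\end{Lemma}

We write $x_{u,A}:=x_{u,A,0}$. The Freidlin--Wentzell rate of a path $x$ is the infimum of $\frac12\|u\|_2^2$ over all $u$ with $x_{u,0}=x$. On the new scale $u$ is free and only $A$ has a price. To state it, let $\theta:=\pi\alpha/2$ and $s_\alpha:=|\sin(\pi/\alpha)|$, and let
\[
G(A):=\frac{A+A^\top}{2\cos\theta}+\ii\,\frac{A-A^\top}{2\sin\theta}
\]
be the unique Hermitian matrix with $\re(e^{-\ii\theta}G(A))=A$. Denoting its negative part by $G(A)_-\geq0$, we define
\begin{equation}\label{Cost}
L(A):=c_\alpha\tr\big(G(A)_-^{\,q}\big),\qquad c_\alpha:=\tfrac12(1-\alpha)(\alpha s_\alpha)^{\alpha q}.
\end{equation}
For $\cB\subset C^\beta$ we put
\[
\cI(\cB):=\lim_{\delta\downarrow0}\,\inf\bigg\{\int_0^TL(A(t))\,dt\ \bigg|\ u\in L^2,\ A\in L^q,\ \dist(x_{u,A},\cB)<\delta\bigg\}
\]
and $\cI(x):=\cI(\{x\})$. Thus $x\mapsto\cI(x)$ is lower semicontinuous, and $\cI(\cB)=\min_{x\in\cB}\cI(x)$ for compact $\cB$. For the upper bound we require one of two conditions:
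\begin{enumerate}[label=(C.\arabic*),ref=C.\arabic*,start=2]
\item\label{C2} All paths in $\cB$ take their values in a common compact set, at each point of which the vectors $\sigma_l$ and $D\sigma_l\,\sigma_k$, where $k,l\in\{1,\dots,d\}$, span $\R^m$.
\item\label{C3} The maps $b$ and $\sigma$ depend on the first $d$ coordinates only, and the first $d$ rows of $\sigma$ form the identity matrix.
\end{enumerate}
The spanning property in~\eqref{C2} is implied by H\"ormander's condition of step two, and~\eqref{C3} includes models whose volatility is a function of Gaussian Volterra factors. Our main result is the following \emph{second large deviation principle}.

\begin{Theorem}\label{Main Theorem}
Let~\eqref{C1} hold, $H\in(0,1/2)$ and $\beta\in[0,H)$.
\begin{enumerate}[label=(\roman*)]
\item Every open set $\mathcal O\subset C^\beta$ satisfies
\[
\liminf_{\eps\downarrow0}\eps^{4/(1-2H)}\log P(X^\eps\in\mathcal O)\geq-\inf_{x\in\mathcal O}\cI(x).
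\]
\item If $\cB\subset C^\beta$ is a Borel set and~\eqref{C2} or~\eqref{C3} holds, then
\[
\limsup_{\eps\downarrow0}\eps^{4/(1-2H)}\log P(X^\eps\in\cB)\leq-\cI(\cB).
\]
\end{enumerate}
In particular, if~\eqref{C2} holds for $\cB=\{x\}$ or if~\eqref{C3} holds, then
\begin{equation}\label{Local Limit}
\lim_{\delta\downarrow0}\lim_{\eps\downarrow0}\eps^{4/(1-2H)}\log P(\|X^\eps-x\|_\beta<\delta)=-\cI(x),
\end{equation}
where the inner limit may be taken as upper or as lower limit.
\end{Theorem}

The function $\cI$ vanishes wherever the Freidlin--Wentzell rate is finite, so its level sets are in general not compact. For this reason (ii) has the extended form of Borovkov and Mogulskii~\cite{BM}. On the other hand, $\cI(x)<\infty$ for every continuously differentiable path that starts at $x_0$ and satisfies~\eqref{C2}, so there is no third scale near such paths. Without~\eqref{C2} and~\eqref{C3} we prove the upper bound with a vanishing defect allowed in the definition of $\cI$; see Theorem~\ref{Approximation Theorem}. Whether the two bounds agree for all coefficients is left open.

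The speed has a simple explanation. Damping the noise at all frequencies up to $N$ costs an entropy of order $N$ and leaves a part of size $\eps^2N^{1-\alpha}$ of the renormalization uncancelled. This is of order one when
\begin{equation}\label{Speed}
N:=\eps^{-2q}=\eps^{-4/(1-2H)}.
\end{equation}
If $b=0$, then $(X^1_{ts})_{s\in[0,T]}$ has the law of $X^\eps$ for $\eps=t^H$. Hence the theorem also gives short-time asymptotics at the speed $t^{-4H/(1-2H)}$, in place of the Gaussian speed $t^{-2H}$.

\begin{Examples}\label{Examples}
Let $d=1$, $m=2$ and $b=0$, so that $L(A)=\ell_\alpha A_-^q$ with $\ell_\alpha:=c_\alpha(\cos\theta)^{-q}$.

(i) Let $\varrho>1$, $x_0=(1,0)$ and $\sigma(x)=g(|x|)(-x^2,x^1)^\top$, where $g\in C_c^\infty(0,\infty)$ and $sg(s)^2\leq1$, with equality for $s\in[1,\varrho+1]$. The noise is tangent to all circles around the origin, and no path of finite Freidlin--Wentzell rate leaves the closed unit disk. Nevertheless,
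\[
\lim_{\eps\downarrow0}\eps^{4/(1-2H)}\log P(\|X^\eps\|_\infty>\varrho)=-\ell_\alpha\bigg(\frac{\varrho-1}{\|K\|_{L^{1/\alpha}(0,T)}}\bigg)^q .
\]
For the diffusion with kernel $K=\one_{(0,\infty)}$, It\^o's formula gives $|X^\eps_t|\leq1+\eps^2t/2$, so there the event is impossible for small $\eps$.

(ii) Let $x_0=0$ and $\sigma(x)=(1,f(x^1))^\top$ with $f\in C_b^2(\R)$ and $f'>0$. Then the fractional integral of order $1-\alpha$ of the second coordinate is $\eps\int_0^\cdot f(X^{\eps,1})\,dW$, the martingale part of the log-price in a perfectly correlated rough volatility model. Condition~\eqref{C3} holds, and every continuously differentiable $x$ with $x(0)=0$ satisfies
\[
\cI(x)=\ell_\alpha\int_0^T\bigg(\frac{f(x^1)\,\partial^\alpha x^1-\partial^\alpha x^2}{f'(x^1)}\bigg)_+^q\,dt,
\]
where the fractional derivative $\partial^\alpha$ is the inverse of convolution with $K$.
\end{Examples}

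The paper is arranged as follows. Section~\ref{S2} treats fractional integrals and the cost function and states Theorem~\ref{Approximation Theorem}, the approximation result behind the upper bound. Section~\ref{S3} shows how the probability of a rare event yields a measure on the time axis that controls a single sample path, and builds a partition from this measure. In Section~\ref{S4} we expand the solution on each cell of the partition and estimate the resulting quadratic term. Section~\ref{S5} contains the proofs of the statements above.

\section{Preparations and an approximation result}\label{S2}

\subsection{Fractional integrals of oscillating distributions}\label{S21}

The notation $\lesssim$ hides a constant that does not depend on $\eps$. We fix $\vartheta\in(H,1/2)$ so close to $1/2$ that $\beta':=\vartheta+\alpha-1>\beta$. Let $g$ be the distributional derivative of a continuous function $\bar g$ and $V$ a compact interval. We write $\one_Vg$ for the derivative of the function obtained by freezing $\bar g$ outside $V$, and set
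\[
[g]_V:=|V|^{\vartheta-1/2}\sup_{s,t\in V:\,s\neq t}\frac{|\bar g(t)-\bar g(s)|}{|t-s|^\vartheta}.
\]
If $g=\one_Vg$, then $K*g(t)=\int_0^\infty K'(s)(\bar g(t-s)-\bar g(t))\,ds$. When $\bar g$ is an It\^o integral, this is a version of the stochastic convolution. The formula gives the classical estimates (see~\cite{SKM})
\begin{equation}\label{HL}
\|K*(\one_Vg)\|_\infty+|V|^{\beta'}\sup_{s\neq t}\frac{|K*(\one_Vg)(t)-K*(\one_Vg)(s)|}{|t-s|^{\beta'}}\lesssim|V|^H[g]_V
\end{equation}
and, whenever $\dist(t,V)\geq|V|/4$,
\begin{equation}\label{Far}
|(K*(\one_Vg))'(t)|\lesssim\dist(t,V)^{\alpha-2}|V|^{1/2}[g]_V .
\end{equation}

We use $\hat g(\nu)=\int e^{-\ii\nu t}g(t)\,dt$, so that $\hat K(\nu)=e^{-\ii\theta\operatorname{sgn}\nu}|\nu|^{-\alpha}$. Let $\rho$ be an even Schwartz function with $\one_{[-1,1]}\leq\hat\rho\leq\one_{[-2,2]}$ and let $\Pi_\lambda$ be the convolution with $\rho_\lambda:=\lambda\rho(\lambda\,\cdot)$.

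\begin{Lemma}\label{Linear Lemma}
Let $1\leq|V|\leq200$, $g=\one_Vg$, $[g]_V\leq1$, $\lambda\geq1$ and $\varphi\in C_c^\infty(-1,1)$. Then $\|\Pi_\lambda g\|_\infty\lesssim\lambda^{1-\vartheta}$, and $h:=K*(\varphi(1-\Pi_\lambda)g)$ has the following properties, with constants that depend on bounds for the derivatives of $\varphi$:
\begin{enumerate}[label=(\roman*)]
\item $\|h\|_{C^{\beta'}(\R)}\lesssim1$ and $\|h-\varphi(1-\Pi_\lambda)K*g\|_\infty\lesssim\lambda^{-\alpha-\vartheta}$.
\item Outside $[-2,2]$ we have $|h|+|h'|\leq C_n\lambda^{-n}$ for every $n\in\mathbb N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first bound holds because $\Pi_\lambda g=\rho_\lambda'*\bar g$ and $\int\rho_\lambda'=0$. We write $(1-\Pi_\lambda)g$ as the sum of $g_\nu:=(\Pi_{2\nu}-\Pi_\nu)g$ over $\nu\in\{\lambda,2\lambda,4\lambda,\dots\}$. The spectrum of the Schwartz function $g_\nu$ lies in $\{\nu\leq|\cdot|\leq4\nu\}$. So its $n$-fold primitive is $O(\nu^{1-\vartheta-n})$ and $K*g_\nu=O(\nu^{-\beta'})$. Next,
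\[
K*(\varphi g_\nu)(t)-\varphi(t)K*g_\nu(t)=\int_0^\infty K(s)(\varphi(t-s)-\varphi(t))\,g_\nu(t-s)\,ds .
\]
For $j\leq2$ the $j$-th derivative of $s\mapsto K(s)(\varphi(t-s)-\varphi(t))$ is $O(s^{\alpha-j})$ on $(0,1]$, and the second derivative is integrable on $(1,\infty)$, uniformly in $t$. Splitting the integral at $1/\nu$ and integrating twice by parts on $(1/\nu,\infty)$, we see that it is $O(\nu^{-\alpha-\vartheta})$. Hence $K*(\varphi g_\nu)=O(\nu^{-\beta'})$, and the same argument bounds its derivative by $O(\nu^{1-\beta'})$. Summation over $\nu$ gives (i). For $|t|\geq2$ the function $K(t-\cdot)\varphi$ has uniformly bounded derivatives of every order, and repeated integration by parts gives (ii).
\end{proof}

\subsection{The cost function as an entropy}\label{S22}

Let $\Psi(x):=x-\log(1+x)$. Integration by parts and Euler's formula $\int_0^\infty x^{1-1/\alpha}(1+x)^{-1}dx=\pi/s_\alpha$ show that every Hermitian matrix $\Theta\geq0$ satisfies
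\begin{equation}\label{Lambda}
\Lambda(\Theta):=\frac1{2\pi}\int_0^\infty\tr\Psi(\nu^{-\alpha}\Theta)\,d\nu=\frac{\tr\Theta^{1/\alpha}}{2s_\alpha}.
\end{equation}
By Young's inequality for traces,
\begin{equation}\label{Duality}
L(A)=\max_{\Theta\geq0}\Big(-\tfrac12\tr(\Theta G(A))-\Lambda(\Theta)\Big),
\end{equation}
and the maximum is attained at $(\alpha s_\alpha G(A)_-)^{\alpha q}$. So $L$ is convex, $L^{1/q}$ is sublinear and $L(A)\lesssim|A|^q$.

The next lemma rests on the spectral formula for the entropy of stationary Gaussian processes, as in Donsker and Varadhan~\cite{DV}. Its part (iii) concerns the drift of F\"ollmer~\cite{Fol}.

\begin{Lemma}\label{Block Lemma}
Let $A\in\R^{d\times d}$ and $\eta>0$. For all large $n$ there is a centered Gaussian law $Q_A$ for $(W_t)_{t\in[0,1]}$, equivalent to Wiener measure, with these properties:
\begin{enumerate}[label=(\roman*)]
\item Its relative entropy is at most $n(L(A)+\eta)$.
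\item The matrix $\tilde A:=n^{\alpha-1}E_{Q_A}\int_0^1\int_0^tK(t-s)\,dW_s\otimes dW_t$ satisfies $|\tilde A-A|\leq\eta$.
\item Under $Q_A$, the process $W$ is a Brownian motion plus an adapted drift $\int_0^\cdot v_t\,dt$ with $\sup_tE_{Q_A}|v_t|^p<\infty$ for all $p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $S$ be a piecewise continuous function on $(0,\infty)$ with values in a compact set of positive definite Hermitian matrices that equals the identity $\mathbb I$ outside a compact set. Under Wiener measure the vectors $\int_0^1e^{-2\pi\ii jt}\,dW_t$, $j\geq1$, are independent standard complex Gaussian. We give the $j$-th vector the covariance $S(2\pi j/n)$ and leave $W_1$ unchanged. The logarithm $U$ of the density is a quadratic polynomial in finitely many Wiener integrals of bounded functions. The Clark--Ocone formula gives $v_t=E_{Q_A}[D_tU|\cF_t]$, where $D_tU$ is the Malliavin derivative, and (iii) follows.

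The entropy is $\sum_j\tr(S-\mathbb I-\log S)(2\pi j/n)$. Conditioning on the modified coefficients shows that the expectation in (ii) equals $2\re\sum_j\kappa_j(S-\mathbb I)(2\pi j/n)$, where
\[
\kappa_j:=\int_0^1(1-t)K(t)e^{-2\pi\ii jt}\,dt=(1+o(1))e^{-\ii\theta}(2\pi j)^{-\alpha}.
\]
Hence, as $n\uparrow\infty$, the entropy divided by $n$ and the matrix $G(\tilde A)$ converge to
\[
\frac1{2\pi}\int_0^\infty\tr(S-\mathbb I-\log S)\,d\nu\qquad\text{and}\qquad\frac1\pi\int_0^\infty\nu^{-\alpha}(S-\mathbb I)\,d\nu .
\]
We take $S$ diagonal in an eigenbasis of $G(A)$. For an eigenvalue $g\geq0$ we let $S-1$ be the multiple of $\one_{[w,2w]}$ for which the second integral is $g$. The first is then $O(w^\alpha)$, which is small for small $w$. For an eigenvalue $-g<0$ we take $S=(1+\lambda\nu^{-\alpha})^{-1}$ with $\lambda=(\alpha s_\alpha g)^{\alpha q}$. By~\eqref{Lambda} and its derivative in $\lambda$, the second integral is $-g$ and the first is $\lambda g/2-\Lambda(\lambda)=c_\alpha g^q$. Replacing $S$ by $1$ outside a large compact set changes both by arbitrarily little.
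\end{proof}

\subsection{Approach to the main result for general coefficients}\label{S23}

From now on $N$ is given by~\eqref{Speed} and we write $X$ for $X^\eps$. The lower bound follows by applying the laws of Lemma~\ref{Block Lemma} on consecutive blocks of length $n/N$.

The upper bound is harder, for two reasons. On an event of probability $e^{-\kappa N}$ the first-order control can be of size $N^{\alpha/2}$, so neither compactness nor Gronwall's inequality is available. Moreover, the entropy may concentrate on very short time intervals, so no fixed scale of mollification is suitable. We therefore select one sample path in the event and mollify it at a scale that varies with the local entropy. This leads to the following result, which needs only~\eqref{C1}.

\begin{Theorem}\label{Approximation Theorem}
For any $\kappa,\delta>0$ there is $\eps_0>0$ with the following property. If $\eps<\eps_0$ and a Borel set $\cB\subset C^\beta$ satisfies $P(X\in\cB)\geq e^{-\kappa N}$, then there are bounded measurable $u,A,e$ such that
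\[
\dist(x_{u,A,e},\cB)<\delta,\qquad\|e\|_{L^q}<\delta\qquad\text{and}\qquad\int_0^TL(A(t))\,dt\leq\kappa+\delta .
\]
\end{Theorem}

Until the end of its proof in Section~\ref{S51} we use the random distributions
\[
\xi:=\one_{[0,T]}\dot W,\qquad\zeta:=K*\xi\qquad\text{and}\qquad z:=\eps\sigma(X)\xi
\]
on $\R$. Products of adapted processes with $\xi$ are derivatives of It\^o integrals. We extend $X$ to $\R$ by $X=x_0+K*(\one_{[0,T]}b(X)+z)$ and put $\cF_t:=\cF_0$ for $t<0$ and $\cF_t:=\cF_T$ for $t>T$.

\section{Estimates on rare events}\label{S3}

\subsection{Localization of entropy}\label{S31}

The first lemma turns exponential moment bounds into pathwise bounds that are local in time.

\begin{Lemma}\label{Entropy Lemma}
Let $\mathcal E\in\cF_T$ and $h:=-\log P(\mathcal E)<\infty$. For $i\in\{1,\dots,n\}$ let $s_i\leq t_i$ and let $Y_i\geq0$ be $\cF_{t_i}$-measurable with $E[Y_i|\cF_{s_i}]\leq1$. Then for each $\omega$ in a subset of $\mathcal E$ of positive probability there is a measure $\mu$ on $[0,T]$ of total mass $h$ such that
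\[
\log Y_i(\omega)\leq\mu([s_i,t_i])+\log(16en(1+h))\qquad\text{for all $i$.}
\]
\end{Lemma}

\begin{proof}
Let $Q:=P(\,\cdot\,|\mathcal E)$, let $Z_t$ be a continuous version of $P(\mathcal E|\cF_t)$ and put $Z^*_t:=\max_{s\leq t}Z_s$. Under $Q$ the process $Z$ is a.s.\ positive with $Z_0=e^{-h}$ and $Z_T=Z_T^*=1$. So $\mu:=d\log Z^*$ has mass $h$. Since $E_Q[Y_iZ_{s_i}/Z_{t_i}]\leq E[Y_iZ_{s_i}]/Z_0\leq1$, we have
\[
Y_i\leq4nZ_{t_i}/Z_{s_i}\quad\text{for all $i$}
\]
with $Q$-probability at least $3/4$.

Let $c:=4(1+h)$. For an integer $k\in[0,h]$ let $\tau_k$ be the first time at which $Z$ returns to $e^kZ_0/c$ after it has reached $e^kZ_0$. Doob's inequality gives $P(\tau_k\leq T)\leq e^{-k}$, whence $Q(\tau_k\leq T)=(e^k/c)P(\tau_k\leq T)\leq1/c$. Thus, with $Q$-probability at least $3/4$, none of these times occurs, and then $Z^*\leq ecZ$ on $[0,T]$. On the intersection of the two events, $Y_i\leq4nec\,Z^*_{t_i}/Z^*_{s_i}$.
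\end{proof}

\subsection{Auxiliary exponential moment estimates}\label{S32}

We recall two standard bounds. The first follows from the inequalities of Burkholder--Davis--Gundy and Garsia--Rodemich--Rumsey; see~\cite[Appendix A]{FV}.
\begin{enumerate}[label=(\roman*)]
\item There is $c>0$ such that every compact interval $V$ and every progressively measurable $g$ with $|g|\leq1$ on $V$ satisfy
\begin{equation}\label{Exp1}
E\big[\exp(c[g\xi]_V^2)\,\big|\,\cF_{\min V}\big]\leq2 .
\end{equation}
\item For a Hilbert--Schmidt operator $B$ on $L^2(\R,\R^d)$ with operator norm $\|B\|$ and Hilbert--Schmidt norm $\|B\|_2$, let $\WW(B)$ be the Wick-ordered form $\langle\xi,B\xi\rangle$, that is, the double Wiener integral of its kernel over $[0,T]^2$. If the symmetric part $S$ of $\one_{[0,T]}B\one_{[0,T]}$ has its spectrum in $(-1,\infty)$, then diagonalization gives $\log E[\exp(-\WW(B)/2)]=\frac12\tr\Psi(S)$. In particular,
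\begin{equation}\label{Exp2}
\log E[\exp(t\WW(B))]\leq2t^2\|B\|_2^2\qquad\text{if }4|t|\,\|B\|\leq1 .
\end{equation}
\end{enumerate}
If $B$ acts on scalar functions, then $\WW(B)$ denotes the matrix whose $(k,l)$-entry is the Wick-ordered form $\langle\xi^l,B\xi^k\rangle$. If $B=\one_VB\one_V$, then $\WW(B)$ is $\cF_{\max V}$-measurable and independent of $\cF_{\min V}$.

The third bound carries the sharp constant. The trace inequality in its proof goes back to Berezin~\cite{Ber}.

\begin{Lemma}\label{Trace Lemma}
Let $\chi,\mathfrak m:\R\to[0,1]$ be continuous, where $\chi$ has compact support and $\mathfrak m$ is even and vanishes near $0$. Let $\cK$ be the Fourier multiplier with symbol $\mathfrak m\hat K$ and $\mathbb A:=\WW(\chi\cK\chi)$. Then every Hermitian $\Theta\geq0$ satisfies
\[
\log E\big[\exp\big(-\tfrac12\tr(\Theta G(\mathbb A))\big)\big]\leq\|\chi\|_2^2\,\Lambda(\Theta).
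\]
\end{Lemma}

\begin{proof}
For $g\in L^2(\R,\R^d)$ the matrix with entries $\langle g^l,\cK g^k\rangle$ is mapped by $G$ to $\pi^{-1}\int_0^\infty\mathfrak m(\nu)\nu^{-\alpha}\hat g\hat g^*\,d\nu$. Hence $\tr(\Theta G(\mathbb A))=\WW(\chi\mathcal M\chi)$, where $\mathcal M\geq0$ is the real Fourier multiplier with symbol $\mathfrak m(\nu)\nu^{-\alpha}\Theta$ for $\nu>0$. We may replace $\chi$ by $\chi\one_{[0,T]}$. Let $(e_j)$ be an orthonormal eigenbasis of $\chi\mathcal M\chi$. Since $\Psi$ is convex, $\Psi(0)=0$ and $\|\chi e_j\|_2\leq1$, Jensen's inequality gives
\[
\tr\Psi(\chi\mathcal M\chi)\leq\sum_j\langle\chi e_j,\Psi(\mathcal M)\chi e_j\rangle=\frac{\|\chi\|_2^2}{\pi}\int_0^\infty\tr\Psi(\mathfrak m(\nu)\nu^{-\alpha}\Theta)\,d\nu\leq2\|\chi\|_2^2\Lambda(\Theta).\qedhere
\]
\end{proof}

\subsection{A partition adapted to the entropy}\label{S33}

We use a stopping construction of Calder\'on--Zygmund type. Put
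\[
\gamma:=\min\{\beta'-\beta,\ H/(6q+3)\}\qquad\text{and}\qquad R_I:=|I|^{-\gamma}
\]
for a half-open dyadic interval $I$, and let $kI$ be the closed concentric interval of length $k|I|$. Given a measure $\mu$ on $[0,T]$ of mass at most $\kappa N$, we add an atom at the origin by setting $\bar\mu:=\mu+N\delta_0$. We call $I$ \emph{calm} if
\begin{equation}\label{Calm}
N|I|\leq R_I\qquad\text{and}\qquad\bar\mu(kI)\leq kR_I\quad\text{for all real }k\geq100 .
\end{equation}
All sufficiently short dyadic intervals are calm, so the maximal calm intervals tile $\R$. Those that meet $[-2,T+2]$ are called \emph{cells}. Two cells are \emph{neighbors}, written $I\sim J$, if $5I\cap5J\neq\emptyset$.

\begin{Lemma}\label{Partition Lemma}
For large $N$ the following holds:
\begin{enumerate}[label=(\roman*)]
\item $N^{\gamma/(1+\gamma)}\leq R_I\leq2(\kappa+1)N$ for every cell, and $|I|\leq(100/N)^{1/\gamma}$ if $0\in100I$.
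\item If $I\sim J$, then $1/2\leq|I|/|J|\leq2$.
\item $\sum_IR_I\lesssim N\log N$, where the sum runs over all cells.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assertion (i) follows from~\eqref{Calm} and the fact that the second condition there is automatic when $R_I\geq(\kappa+1)N$. If $I$ is calm and $J\subset10I$ is dyadic of length $|I|/2$, then $kJ\subset kI$ for $k\geq100$, so $J$ is calm. Hence every cell meeting the interior of $10I$ has length at least $|I|/2$, which gives (ii).

By (i), only $O(\log N)$ lengths $r$ occur. If $r\geq N^{-1/(1+\gamma)}/2$, then the cells of length $r$ contribute $O(r^{-1-\gamma})=O(N)$ to the sum. Otherwise the parent of such a cell violates the second condition in~\eqref{Calm}. So the uncentered maximal function of $\bar\mu$ exceeds $(2r)^{-1-\gamma}$ on the cell. By the weak maximal inequality, there are $O(Nr^\gamma)$ such cells, and they also contribute $O(N)$.
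\end{proof}

By (ii), each cell has boundedly many neighbors. So there are smooth functions $\varphi_I\geq0$, supported in the interior of $2I$, such that $\sum_I\varphi_I=1$ on $[-1,T+1]$ and $|\varphi_I^{(n)}|\leq C_n|I|^{-n}$.

\section{Estimates and decompositions for the approximation result}\label{S4}

\subsection{Choice of a sample path}\label{S41}

Let $\kappa$ and $\cB$ be as in Theorem~\ref{Approximation Theorem} and fix $\eta\in(0,1)$. We take $N$ large, and no constant depends on $\cB$, on the sample path or on the cell.

The \emph{unit scale} of a dyadic interval $I$ of length $r$ is the time coordinate in which $I=[-1/2,1/2)$. In this coordinate we multiply $\xi$ by $r^{1/2}$ and $\zeta$ by $r^{-H}$, and we multiply forcing terms such as $z$, $u$, $A$ and $e$ by $r^\alpha$. Then $\xi$ is again a white noise restricted to an interval, $\zeta=K*\xi$ and $z=a\sigma(X)\xi$ with $a:=\eps r^H$. For a cell, $R:=R_I$ satisfies
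\begin{equation}\label{Small}
a\leq R^{-6q-3}\qquad\text{and}\qquad r^\alpha=a^2(Nr)^{1-\alpha}\leq a^2R .
\end{equation}

Let $n_0$ be a large integer that depends only on $H$ and $\beta$. We select $\omega\in\{X\in\cB\}$ and a measure $\mu$ of mass at most $\kappa N$ for which the following three estimates hold in all instances used in this section:
\begin{align}
[g\xi]_V&\lesssim\ell\,(\mu(V)+\log N)^{1/2}&&\text{if }\sup\nolimits_V|g|\leq\ell,\ \ N^{-n_0}\leq\ell\leq N^{n_0},\label{P1}\\
|\WW(B)|&\lesssim x\|B\|+\sqrt x\,\|B\|_2&&\text{if }B=\one_VB\one_V,\ \ \mu(V)+\log N\lesssim x,\label{P2}\\
L\big(\mathbb A/\|\chi\|_2^2\big)&\leq\big(\mu(V)+C\log N\big)/\|\chi\|_2^2&&\text{if }\operatorname{supp}\chi=V.\label{P3}
\end{align}
Here $\mathbb A$ is as in Lemma~\ref{Trace Lemma}, and $x$ is $N$ or the number $R_I$ of a dyadic interval.

To justify this choice, note that each instance below is indexed by dyadic intervals that meet $[-2,T+2]$ and obey the first bound of Lemma~\ref{Partition Lemma}(i), by dyadic dilations of them and by points of a grid of mesh $N^{-n_0}$. The integrands and operators are defined without reference to $\omega$ or $\mu$. We list the instances for all such intervals, whether or not they turn out to be cells. The list has polynomial length in $N$, so Lemma~\ref{Entropy Lemma} applies with an error $O(\log N)$, as follows.

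For~\eqref{P1} we use~\eqref{Exp1} for $\ell^{-1}g\one_{\{|g|\leq\ell\}}$ and all powers of two $\ell$ in the stated range. For~\eqref{P2} we use~\eqref{Exp2} with $t=\pm(4\|B\|+\|B\|_2/\sqrt x)^{-1}$. For~\eqref{P3} we use Lemma~\ref{Trace Lemma} with $\Theta$ in a net of polynomially small mesh in a ball of polynomially large radius. By~\eqref{P2}, the matrix $\mathbb A/\|\chi\|_2^2$ is bounded by a fixed power of $N$. So the ball contains the maximizer in~\eqref{Duality}, and passing to the net costs at most $1$. Finally, we take $\omega$ outside the null sets on which one of the identities between stochastic integrals below fails.

From now on $\omega$ is fixed and the cells are those of $\mu$. By~\eqref{P1} with $V=[0,T]$ and~\eqref{HL},
\begin{equation}\label{Global}
[\xi]_{[0,T]}+[z]_{[0,T]}+\|\zeta\|_\infty+\|X\|_{C^{\beta'}(\R)}\lesssim\sqrt N\qquad\text{and}\qquad[\zeta\otimes\xi]_{[0,T]}\lesssim N .
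\end{equation}
We call a quantity \emph{negligible} if it is $O(N^{-n})$ for every $n$. Changes of scale and sums over cells only produce powers of $N$, so they preserve this property. We shall only use $\Pi_\lambda$ with $\lambda\geq N^c$ in unit scale, for some $c>0$. By~\eqref{Global} and the rapid decay of $\rho$, altering the argument of $\Pi_\lambda$ at a distance of order one from a point has a negligible effect there. Since all higher moments of $\rho$ vanish, $(1-\Pi_\lambda)g$ is negligible inside a region where $|g^{(n)}|\leq C_nN^C(\lambda N^{-c})^n$ for all $n$. In particular, if $V\supset[-3,3]$, then Lemma~\ref{Linear Lemma} applies to our global distributions with the factor $[\,\cdot\,]_V$, up to negligible errors.

\subsection{Expansion of the solution on a cell}\label{S42}

As in~\cite{BFGMS}, we compare $X$ locally with $\zeta$. One order of the expansion is enough for every $H$, because the remainder is estimated as an It\^o integral.

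\begin{Lemma}\label{Expansion Lemma}
In the unit scale of a cell $I$, let $V:=100I$ and let the subscript $*$ denote evaluation at $\min V$, so that $\sigma_*=\sigma(X_*)$ and $\cS_*=\cS(X_*)$. Then on $V$ we have
\[
|\zeta-\zeta_*|\lesssim\sqrt R,\qquad|X-X_*-a\sigma_*(\zeta-\zeta_*)|\lesssim aR^{-2}
\]
and $z=a\sigma_*\xi+a^2\cS_*((\zeta-\zeta_*)\otimes\xi)+\tilde z$, where
\[
[\xi]_V\lesssim\sqrt R,\qquad[(\zeta-\zeta_*)\otimes\xi]_V\lesssim R\qquad\text{and}\qquad[\tilde z]_V\lesssim a^2R^{-1}.
\]
\end{Lemma}

\begin{proof}
Let $V_j:=2^jV$, so that $\mu(V_j)+\log N\lesssim2^jR$. If $g=1$ or $g=\sigma(X)$, then $[g\xi]_{V_j}\lesssim2^{j/2}\sqrt R$ by~\eqref{P1}. By~\eqref{HL}, the part of $K*(g\xi)$ generated on $V_j$ is $O(2^{j\alpha}\sqrt R)$. Summing~\eqref{Far} over the left halves of $V_{i+1}\setminus V_i$ for $i\geq j$, we see that the remaining part has derivative $O(2^{-j(1-\alpha)}\sqrt R)$ on $V_{j-1}$. By~\eqref{Small}, the drift part of $X$ has $\alpha$-H\"older seminorm $O(a^2R)$. Therefore $\zeta$ and $X/a$ oscillate by $O(2^{j\alpha}\sqrt R)$ on $V_j$.

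Choose $j$ such that $2^j$ is of order $R^{3q}$, and let $\bar\sigma:=\sigma(X_{\min V_j})$. On $V_j$ we have $|\sigma(X)-\bar\sigma|\lesssim a2^{j\alpha}\sqrt R$. By~\eqref{P1} and~\eqref{HL}, the part of $aK*(\sigma(X)\xi)-a\bar\sigma\zeta$ generated on $V_j$ is $O(a^22^{2j\alpha}R)$. The remaining part oscillates by $O(a2^{-j(1-\alpha)}\sqrt R)$ on $V$. Replacing $\bar\sigma$ by $\sigma_*$ adds $O(a^22^{j\alpha}R)$ to the oscillation. By~\eqref{Small}, these terms and the drift part are all $O(aR^{-2})$, which proves the first display.

Taylor's formula now shows that the adapted process
\[
g:=\sigma(X)-\sigma_*-aD\sigma(X_*)\sigma_*(\zeta-\zeta_*)
\]
is $O(aR^{-2}+a^2R)=O(aR^{-2})$ on $V$. Since $\tilde z=ag\xi$, the last three bounds follow from~\eqref{P1}.
\end{proof}

\subsection{Estimates for the quadratic term}\label{S43}

Fix an even $\chi\in C_c^\infty(-1,1)$ with values in $[0,1]$, whose support is an interval, such that $\int\chi^2\geq2(1-\eta)$. In the unit scale of a cell $J$, with $R=R_J$, we define
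\[
M=M_J:=\frac{R}{\log^2N},\qquad\Pi_J:=\Pi_M,\qquad\Pi_J^\circ:=\Pi_{R^{1/12}},\qquad w_J:=R^{-1/4},
\]
together with $\chi_J:=\chi(\cdot/w_J)$ and $\psi_J:=\chi_J^2/\|\chi_J\|_2^2$. In other time scales, the same symbols denote the transported convolutions and length. Since $R/M=\log^2N$ and $R\geq N^{\gamma/(1+\gamma)}$, we have
\begin{equation}\label{Slack}
R^{1-c}M^{-\alpha}\lesssim M^{1-\alpha}\qquad\text{for every }c>0 .
\end{equation}
For neighbors $I\sim J$, mollification produces the smooth matrix-valued function
\[
F_{IJ}:=\Pi_J(\zeta\otimes\xi)-\Pi_I\zeta\otimes\Pi_J\xi ,
\]
which is an It\^o version of the commutator of Constantin, E and Titi~\cite{CET}. It does not change if a constant is subtracted from $\zeta$, and in unit scale it is multiplied by $|J|^{1-\alpha}$.

\begin{Proposition}\label{Quadratic Proposition}
Let $I\sim J$. In the unit scale of $J$ the following holds:
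\begin{enumerate}[label=(\roman*)]
\item $|F_{IJ}|\lesssim R^2$ on $[-40,40]$ and $\|\Pi_J\xi\|_{L^q(-40,40)}\lesssim M^H\sqrt R$.
\item $|\Pi_J^\circ(F_{IJ}-\psi_J*F_{IJ})|\lesssim M^{1-\alpha}$ on $[-1,1]$.
\item There is a step function $A_{IJ}$ on $[-1,1]$ such that $|\psi_J*F_{IJ}-A_{IJ}|\lesssim M^{1-\alpha}$ and
\begin{equation}\label{Local Cost}
L(A_{IJ}(t))\leq\frac{\mu([t-w_J,t+w_J])+C\log N}{2(1-\eta)w_J}.
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $V:=100J$. The first bound in (i) follows from Lemmas~\ref{Linear Lemma} and~\ref{Expansion Lemma}. Next, $\|\Pi_J\one_V\xi\|_2^2=\WW(\one_V\Pi_J^2\one_V)+O(M)$, and the operator here has norm at most $1$ and Hilbert--Schmidt norm $O(\sqrt M)$. So~\eqref{P2} gives $\|\Pi_J\one_V\xi\|_2\lesssim\sqrt R$. As $1/2-1/q=H$, Bernstein's inequality completes the proof of (i).

By~\eqref{Global}, the derivative of $F_{IJ}$ is bounded by a fixed power of $N$. Hence it suffices to prove (ii) and the first bound in (iii) at points $t\in N^{-n_0}\mathbb Z\cap[-1,1]$. Both concern $\int\phi F_{IJ}$, for one of the test functions
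\[
\phi_1:=\psi_J(t-\cdot)\qquad\text{and}\qquad\phi_2:=(\rho_{R^{1/12}}-\psi_J*\rho_{R^{1/12}})(t-\cdot).
\]
Both satisfy $\|\phi\|_1\lesssim1$ and $\|\phi'\|_2\lesssim R^{3/8}$, and we have $\|\phi_2\|_\infty+\|\phi_2\|_2\lesssim R^{-1/12}$.

\emph{Step 1: Wick ordering.} The covariance of $\Pi_I\zeta$ and $\Pi_J\xi$ at any point is at most $\|\Pi_IK\|_\infty\|\rho\|_1\lesssim M^{1-\alpha}$. Consequently,
\[
\int\phi F_{IJ}=\WW(B_\phi)+O(M^{1-\alpha}),\qquad B_\phi g:=(\Pi_J\phi)\,K*g-\Pi_J(\phi\,\Pi_IK*g).
\]

\emph{Step 2: Localization.} The kernel of $B_\phi$ at $(t',s)$ is
\[
(\Pi_J\phi)(t')K(t'-s)-\Pi_J\big(\phi\,\Pi_IK(\cdot-s)\big)(t').
\]
Since $\phi$ is negligible outside $[-2,2]$, both terms are negligible in $L^2$ on $\{t'\notin V\}$. If $s\notin V$, then $K(\cdot-s)$ is smooth near $[-2,2]$, and $\phi^{(n)}=O(R^{(n+1)/4})$ with $R^{1/4}\leq MN^{-c}$. So on $\{s\notin V\}$ both terms differ negligibly in $L^2$ from $\phi(t')K(t'-s)$. Here $s$ and $t'$ range over the image of $[0,T]$. Estimate~\eqref{P2} with $x=N$ on that interval shows that $B_\phi$ may be replaced by $\one_VB_\phi\one_V$.

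\emph{Step 3: Reduction to a multiplier.} Let $\hat\rho_I$ and $\hat\rho_J$ be the symbols of $\Pi_I$ and $\Pi_J$, put $\mathfrak m:=1-\hat\rho_I\hat\rho_J$ and define $\cK$ as in Lemma~\ref{Trace Lemma}. In Fourier variables, $B_\phi-\phi\cK$ has the kernel $(2\pi)^{-1}\hat\phi(\nu-\nu')\,\mathfrak d(\nu,\nu')\hat K(\nu')$ with
\[
\mathfrak d(\nu,\nu'):=\hat\rho_J(\nu-\nu')-1-(\hat\rho_J(\nu)-\hat\rho_J(\nu'))\hat\rho_I(\nu').
\]
Clearly $|\mathfrak d|\lesssim|\nu-\nu'|/M$. If $|\nu'|$ is so small that $\hat\rho_I(\nu')=\hat\rho_J(\nu')=1$, then $\mathfrak d$ is a second difference of $\hat\rho_J$ with steps $\nu-\nu'$ and $\nu'$, so $|\mathfrak d|\lesssim|\nu-\nu'|\,|\nu'|/M^2$. As $\alpha>1/2$, we obtain
\[
\|B_\phi-\phi\cK\|_2\lesssim\|\phi'\|_2\,M^{-1}\big\|\min\{1,|\nu|/M\}\,|\nu|^{-\alpha}\big\|_2\lesssim R^{3/8}M^{-1/2-\alpha}.
\]
By~\eqref{P2} with $x=R$ and~\eqref{Slack},
\begin{equation}\label{Reduction}
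\int\phi F_{IJ}=\WW(\one_V\phi\cK\one_V)+O(M^{1-\alpha}).
\end{equation}

\emph{Step 4: Conclusion.} We have $\|\phi_2\cK\|\lesssim R^{-1/12}M^{-\alpha}$ and $\|\phi_2\cK\|_2\lesssim R^{-1/12}M^{1/2-\alpha}$. So~\eqref{P2},~\eqref{Slack} and~\eqref{Reduction} give (ii).

For (iii) write $\chi_t:=\chi_J(t-\cdot)$. Then $\phi_1\cK-\chi_t\cK\chi_t/\|\chi_t\|_2^2=\chi_t[\chi_t,\cK]/\|\chi_t\|_2^2$, and Plancherel's theorem gives
\[
\|[\chi_t,\cK]\|_2\lesssim\|\chi_t'\|_2\,\|(\mathfrak m\hat K)'\|_2\lesssim R^{1/8}M^{-1/2-\alpha}.
\]
Since $\|\chi_t\|_2^{-2}\lesssim R^{1/4}$, we may argue as in Step~3 to replace the form in~\eqref{Reduction} by $A_{IJ}(t):=\WW(\chi_t\cK\chi_t)/\|\chi_t\|_2^2$. Between grid points we let $A_{IJ}$ take its value at the nearest one. Now~\eqref{Local Cost} follows from~\eqref{P3}, because $\|\chi_t\|_2^2\geq2(1-\eta)w_J$ and the support of $\chi$ is a compact subset of $(-1,1)$.
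\end{proof}

We transport $A_{IJ}$ to the original scale in the same way as $F_{IJ}$. As $L$ is homogeneous of degree $q=1/(1-\alpha)$, inequality~\eqref{Local Cost} holds in that scale as well.

\section{Proofs of the approximation result and the large deviation principle}\label{S5}

\subsection{Proofs of Lemma~\ref{Flow Lemma} and Theorem~\ref{Approximation Theorem}}\label{S51}

\begin{proof}[Proof of Lemma~\ref{Flow Lemma}]
By the Cauchy--Schwarz inequality, convolution with $K$ maps $L^2$ boundedly into $C^H$. The maps $b$, $\sigma$ and $\cS$ are bounded and Lipschitz continuous. So the right-hand sides of~\eqref{Flow} for two paths $x$ and $y$ differ at time $t$ by at most a multiple of $(\int_0^t(1+|u|^2+|A|^2)|x-y|^2\,ds)^{1/2}$. Picard iteration and Gronwall's inequality give existence, uniqueness and the Lipschitz estimate in the supremum norm. Inserting the latter into~\eqref{Flow} gives the estimate in $C^H$.
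\end{proof}

\begin{proof}[Proof of Theorem~\ref{Approximation Theorem}]
We keep the notation of Section~\ref{S4}. Let $c_J$ be the center of $J$ and $h_{IJ}:=(1-\Pi_J^\circ)(F_{IJ}-\psi_J*F_{IJ})$. With sums over all cells and all pairs of neighbors, we define
\begin{align*}
u&:=\eps\sum_J\varphi_J\Pi_J\xi,\qquad A:=\eps^2\sum_{I,J}\varphi_I\varphi_JA_{IJ},\\
v&:=\sum_J\varphi_J\Pi_Jz-\eps^2\sum_{I,J}\varphi_I\varphi_J\,\cS(X_{c_J})h_{IJ}.
\end{align*}
For $\tau:=100(100/N)^{1/\gamma}$ let
\[
y:=x_0+K*\big(\one_{[0,T]}b(X)+\one_{[-\tau,\infty)}v\big).
\]
Then $y$ solves~\eqref{Flow} on $[-\tau,T]$, with initial time $-\tau$, controls $u$ and $A$ and the defect
\[
e:=\one_{[0,T]}b(X)-b(y)+\tilde e,\qquad\tilde e:=v-\sigma(y)u-\cS(y)A .
\]

\emph{Step 1: The distance.} If $t\leq-\tau$ and $\varphi_J(t)\neq0$, then $100J\subset(-\infty,0)$, by Lemma~\ref{Partition Lemma}(i). As $\xi$ and $z$ vanish there, $v$ is negligible on $(-\infty,-\tau]$. So, up to an error that is negligible in $C^\beta$,
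\begin{equation}\label{Difference}
X-y=\sum_JK*(\varphi_J(1-\Pi_J)z)+\eps^2\sum_{I,J}\cS(X_{c_J})\,K*(\varphi_I\varphi_Jh_{IJ})
\end{equation}
on $[-\tau,T]$. By Lemma~\ref{Linear Lemma}, a summand with index $J$ is negligible outside $4J$, together with its derivative. By the same lemma, Lemma~\ref{Expansion Lemma} and Proposition~\ref{Quadratic Proposition}(i), its $C^{\beta'}$-norm in the unit scale of $J$ is $O(a\sqrt R)$ in the first sum and $O(a^2R^2)$ in the second. In the original scale its $C^\beta$-norm is therefore $O(\eps|J|^{H-\beta-\gamma/2})=O(\eps)$. Each point lies in boundedly many of the intervals $4J$. Hence $X-y$ is $O(\eps)$ in the $\beta$-H\"older norm on $[-\tau,T]$.

\emph{Step 2: The defect.} We work on a cell $I_0$ that meets $[-\tau,T]$, in its unit scale, and use Lemma~\ref{Expansion Lemma} for $I_0$. Only neighbors $J$ of $I_0$ matter in~\eqref{Difference}, and their parameters are comparable to those of $I_0$. By Lemma~\ref{Linear Lemma}(i),
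\[
K*(\varphi_J(1-\Pi_J)z)=a\sigma_*\varphi_J(1-\Pi_J)\zeta+O\big(a\sqrt R\,M^{-\alpha-\vartheta}+a^2R\big).
\]
The terms $a^2R^2$ and $aR^{-2}$ are smaller than $a\sqrt RM^{-\alpha-\vartheta}$, by~\eqref{Small}. Thus
\[
y=X_*+a\sigma_*\sum_I\varphi_I\Pi_I(\zeta-\zeta_*)+O\big(a\sqrt R\,M^{-\alpha-\vartheta}\big).
\]
We write $u=a\bar\xi$ with $\bar\xi:=\sum_J\varphi_J\Pi_J\xi$. Since $|y-X_*|^2\lesssim a^2R$, Taylor's formula gives
\[
\sigma(y)u=a\sigma_*\bar\xi+a^2\cS_*\Big(\sum_I\varphi_I\Pi_I(\zeta-\zeta_*)\otimes\bar\xi\Big)+O\big(a^2\sqrt R\,M^{-\alpha-\vartheta}|\bar\xi|\big).
\]
On the other hand, $|\Pi_J\tilde z|\lesssim a^2R^{-1}M^{1-\vartheta}\leq a^2$, so
\[
\sum_J\varphi_J\Pi_Jz=a\sigma_*\bar\xi+a^2\cS_*\Big(\sum_J\varphi_J\Pi_J((\zeta-\zeta_*)\otimes\xi)\Big)+O(a^2).
\]
The functions $h_{IJ}$ and $A_{IJ}$ are $O(R^2)$ on $2J$. So replacing $\cS(X_{c_J})$ and $\cS(y)$ by $\cS_*$ in $\tilde e$ costs $O(a^3R^{5/2})=O(a^2)$. Altogether,
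\[
\tilde e=a^2\cS_*\Big(\sum_{I,J}\varphi_I\varphi_J(F_{IJ}-h_{IJ}-A_{IJ})\Big)+O\big(a^2+a^2\sqrt R\,M^{-\alpha-\vartheta}|\bar\xi|\big).
\]
By Proposition~\ref{Quadratic Proposition}(ii) and (iii),
\[
F_{IJ}-h_{IJ}-A_{IJ}=\Pi_J^\circ(F_{IJ}-\psi_J*F_{IJ})+\psi_J*F_{IJ}-A_{IJ}=O(M^{1-\alpha}).
\]
By part (i) of that proposition, the $L^q$-norm of $\sqrt RM^{-\alpha-\vartheta}\bar\xi$ is $O(RM^{-\alpha-\vartheta+H})$. This is $O(M^{1-\alpha})$, by~\eqref{Slack} and since $\vartheta>H$. So the $L^q$-norm of $\tilde e$ on $I_0\cap[-\tau,T]$ is $O(a^2M^{1-\alpha})$ in unit scale. In the original scale this means that the integral of $|\tilde e|^q$ over this set is $O(M_{I_0}/N)$. Lemma~\ref{Partition Lemma}(iii) yields
\[
\int_{-\tau}^T|\tilde e|^q\,dt\lesssim\frac1{N\log^2N}\sum_IR_I\lesssim\frac1{\log N}.
\]
Together with Step~1 and $\tau\to0$, this shows that $\|e\|_{L^q}\to0$.

\emph{Step 3: The cost.} Since $\eps^{2q}=1/N$, the convexity of $L$ and~\eqref{Local Cost} give
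\[
N\int_{-\tau}^TL(A)\,dt\leq\frac1{1-\eta}\sum_J\int\varphi_J(t)\,\frac{\mu([t-w_J,t+w_J])+C\log N}{2w_J}\,dt .
\]
Here $w_J=|J|R_J^{-1/4}$. The logarithmic terms sum to $O(\log N\sum_JR_J^{1/4})=o(N)$, by Lemma~\ref{Partition Lemma}. The average of $\varphi_J$ over $[s-w_J,s+w_J]$ is at most $\varphi_J(s)+CR_J^{-1/4}\one_{3J}(s)$, and the sum of these bounds over $J$ is at most $1+o(1)$, uniformly in $s$. By Fubini's theorem,
\[
\int_{-\tau}^TL(A)\,dt\leq\frac{\kappa+o(1)}{1-\eta}.
\]

\emph{Step 4: The initial time.} The path $y(\cdot-\tau)$ solves~\eqref{Flow} on $[0,T]$ with the shifted functions $u$, $A$ and $e$. By~\eqref{Global} and $\gamma\leq\beta'-\beta$, we have $\|X(\cdot-\tau)-X\|_\beta\lesssim\sqrt N\tau^{\beta'-\beta}\lesssim N^{-1/2}$. So Step~1 gives $\|y(\cdot-\tau)-X\|_\beta\to0$, and $X=X(\omega)$ lies in $\cB$. It remains to choose $\eta$ with $\kappa/(1-\eta)<\kappa+\delta$.
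\end{proof}

\subsection{Proofs of Theorem~\ref{Main Theorem} and Examples~\ref{Examples}}\label{S52}

\begin{proof}[Proof of Theorem~\ref{Main Theorem}]
(i) Since $\mathcal O$ is open, $\inf_{\mathcal O}\cI$ is the infimum of $\int L(A)$ over all controls with $x_{u,A}\in\mathcal O$. By Lemma~\ref{Flow Lemma}, step functions suffice, and we fix such a pair. Given $\eta>0$, we apply Lemma~\ref{Block Lemma} with a common $n$ to the finitely many values of $A$. This yields a step function $\tilde A$, and $x_{u,\tilde A}\in\mathcal O$ if $\eta$ is small. Constants may now depend on $n$.

Let $\ell:=n/N$, $\underline t:=\ell\lfloor t/\ell\rfloor$ and $U:=W-\eps^{-1}\int_0^\cdot u\,dt$, where $u=0$ after $T$. We define $Q$ by requiring that the Brownian rescalings of $U$ on the blocks $[j\ell,(j+1)\ell]$ with $j\ell<T$ are independent with laws $Q_{A(j\ell)}$. As these laws are centered and $\eps^{-2}=o(N)$,
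\begin{equation}\label{Entropy}
\operatorname{Ent}(Q|P)\leq N\Big(\int_0^TL(A)\,dt+\eta T+o(1)\Big).
\end{equation}
We claim that $X\to x_{u,\tilde A}$ in $Q$-probability. Let $\|\cdot\|_{Q,p}$ be the norm of $L^p(Q)$ for $p\geq2$, and put $a:=N^{-\alpha/2}$. The numbers $\eps\ell^H$, $\ell^{\alpha/2}$ and $\ell^{1/2}/\eps$ are all of order $a$. By Lemma~\ref{Block Lemma}(iii) and the Burkholder--Davis--Gundy inequality, every deterministic $k$ and adapted $g$ satisfy
\begin{equation}\label{Tilted}
\Big\|\eps\int k(s)g_s\,dU_s\Big\|_{Q,p}\lesssim\big(\eps\|k\|_2+a^{-1}\|k\|_1\big)\sup_s\|g_s\|_{Q,2p}.
\end{equation}
Hence the increments of $X$ and of $Y:=\eps K*dU$ over times of length at most $j\ell$ are bounded by $C_ja$ in every $L^p(Q)$. To estimate $X_t-X_{\underline t}$ more precisely, we use~\eqref{Tilted} with $k=K(t-\cdot)-K(\underline t-\cdot)$ and freeze $\sigma(X)$ at the time $s_0:=\max\{\underline t-j\ell,0\}$. The integrals over $[0,s_0]$ contribute $O(aj^{\alpha-1})$. The integral over $[s_0,t]$, the drift and the change of the frozen coefficient contribute at most $C_ja^2$. Letting first $N$ and then $j$ tend to infinity, we find that
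\[
\sup_t\|X_t-X_{\underline t}-\sigma(X_{\underline t})(Y_t-Y_{\underline t})\|_{Q,p}=o(a).
\]
By Taylor's formula, there is an adapted $g$ with $\sup_t\|g_t\|_{Q,p}=o(a)$ for all $p$ such that $\Delta:=\eps\int_0^\cdot\sigma(X)\,dU-\int_0^\cdot\cS(X)\tilde A\,dt$ satisfies
\begin{align*}
d\Delta_t&=\eps\sigma(X_{\underline t})\,dU_t+\cS(X_{\underline t})\big(\eps(Y_t-Y_{\underline t})\otimes dU_t-\tilde A(\underline t)\,dt\big)\\
&\quad+\eps g_t\,dU_t+\big(\cS(X_{\underline t})\tilde A(\underline t)-\cS(X_t)\tilde A(t)\big)\,dt .
\end{align*}
The integrals of the first two terms over complete blocks are martingale differences. For the second term this holds because the part of $Y$ generated before the block is independent of the centered noise on it, while the part generated on the block has mean contribution $\eps^2\ell^\alpha n^{1-\alpha}\tilde A=\ell\tilde A$. By~\eqref{Tilted}, these differences are $O(\eps\ell^{1/2})$ and $O(\ell)$ in $L^p(Q)$. Burkholder's inequality, together with~\eqref{Tilted} for incomplete blocks, bounds the integrals of the two terms over $[s,t]$ by $O((\eps+\ell^{1/2})|t-s|^{1/2})$. The third term gives $o(1)|t-s|^{1/2}$ by~\eqref{Tilted}. So does the fourth, since $\tilde A(\underline t)=\tilde A(t)$ outside a set of measure $O(\ell)$.

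Thus $\|\Delta_t-\Delta_s\|_{Q,p}\leq o(1)|t-s|^{1/2}$ for all $p$. Kolmogorov's criterion and~\eqref{HL} show that $\|K*d\Delta\|_\beta\to0$ in $Q$-probability. Since
\[
X=x_0+K*\big(b(X)+\sigma(X)u+\cS(X)\tilde A\big)+K*d\Delta ,
\]
the argument for Lemma~\ref{Flow Lemma} proves the claim. So $Q(X\in\mathcal O)\to1$. The entropy inequality
\[
Q(X\in\mathcal O)\log P(X\in\mathcal O)\geq-\operatorname{Ent}(Q|P)-\log2
\]
and~\eqref{Entropy} yield (i) as $\eta\downarrow0$.

(ii) Suppose that the upper limit exceeds $-\kappa$ for some $\kappa>0$. By Theorem~\ref{Approximation Theorem}, there are paths $x_n=x_{u_n,A_n,e_n}$ with $\dist(x_n,\cB)\to0$, $\|e_n\|_{L^q}\to0$ and $\limsup_n\int L(A_n)\leq\kappa$. We have to show that $\cI(\cB)\leq\kappa$.

Under~\eqref{C2}, the map $(u,A)\mapsto\sigma(x)u+\cS(x)A$ has a right inverse that is bounded and continuous in $x$ on a neighborhood of the compact set. So for large $n$ we can write $e_n=\sigma(x_n)\tilde u_n+\cS(x_n)\tilde A_n$ with $|\tilde u_n|+|\tilde A_n|\lesssim|e_n|$. Then $x_n=x_{u_n+\tilde u_n,A_n+\tilde A_n}$. As $L^{1/q}$ is sublinear, Minkowski's inequality gives $\limsup_n\int L(A_n+\tilde A_n)\leq\kappa$.

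Under~\eqref{C3}, let $\tilde u_n$ consist of the first $d$ coordinates of $e_n$. The first $d$ coordinates of $e_n-\sigma(x_n)\tilde u_n$ vanish, and the coefficients do not depend on the others. Therefore $x_{u_n+\tilde u_n,A_n}=x_n-K*(e_n-\sigma(x_n)\tilde u_n)$, and the last term tends to zero in $C^\beta$.

In both cases $\cI(\cB)\leq\kappa$. Finally,~\eqref{Local Limit} follows by applying (i) and (ii) to small balls around $x$, since the spanning property defines an open set.
\end{proof}

\begin{proof}[Proof of Examples~\ref{Examples}]
We use the pointwise convexity inequality of C\'ordoba and C\'ordoba~\cite{CC}. Let $y$ be continuously differentiable on $[0,T]$ and constant on $(-\infty,0]$, and let $\Phi$ be convex and of class $C^2$. Marchaud's formula $\partial^\alpha y(t)=c\int_0^\infty(y(t)-y(t-s))s^{-1-\alpha}ds$, with $c=\alpha/\Gamma(1-\alpha)$, shows that $\mathcal D(y):=\nabla\Phi(y)\cdot\partial^\alpha y-\partial^\alpha\Phi(y)$ is given by
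\begin{equation}\label{Convexity}
\mathcal D(y)(t)=c\int_0^\infty\frac{\Phi(y(t-s))-\Phi(y(t))-\nabla\Phi(y(t))\cdot(y(t-s)-y(t))}{s^{1+\alpha}}\,ds\geq0 .
\end{equation}
So $y=x_0+K*v$ satisfies $\Phi(y)\leq\Phi(x_0)+K*(\nabla\Phi(y)\cdot v)$, first for $v\in C_c^\infty(0,T)$ and then for all $v\in L^2$ by approximation.

(i) Here $\cS(x)A=-Ag(|x|)^2x$. Taking $\Phi(x)=(\eta+|x|^2)^{1/2}$ and letting $\eta\downarrow0$, we get
\[
|x_{u,A,e}|\leq1+K*(A_-+|e|)\leq1+\|K\|_{L^{1/\alpha}(0,T)}\big(\|A_-\|_{L^q}+\|e\|_{L^q}\big),
\]
because $1/\alpha$ and $q$ are dual exponents. This proves the assertion on the Freidlin--Wentzell rate, and Theorem~\ref{Approximation Theorem} gives the upper bound. Conversely, let $u=0$ and $A=-\lambda K(T-\cdot)^{1/(\alpha q)}$, where $\lambda>0$ is such that $1+\|K\|_{L^{1/\alpha}(0,T)}\|A\|_{L^q}$ lies in $(\varrho,\varrho+1)$. Then $x_{0,A}=(1+K*A_-,0)$, and H\"older's inequality is an equality at time $T$. Theorem~\ref{Main Theorem}(i) gives the lower bound.

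(ii) The path $x$ equals $x_{u,A}$ for the bounded controls $u=\partial^\alpha x^1$ and $A=(\partial^\alpha x^2-f(x^1)u)/f'(x^1)$. So $\cI(x)$ is at most the stated integral. Conversely, by Lemma~\ref{Flow Lemma} there are $u_n,A_n\in C_c^\infty(0,T)$ with $x_n:=x_{u_n,A_n}\to x$ and $\int L(A_n)\to\cI(x)$. Along a subsequence, $(A_n)_-$ converges weakly in $L^q$ to some $\bar A\geq0$. If $\Phi'=f$, then
\[
f'(x_n^1)A_n=\partial^\alpha\big(x_n^2-\Phi(x_n^1)\big)-\mathcal D(x_n^1),
\]
and the same identity holds for $x$ and $A$. The first term on the right converges in the sense of distributions, and Fatou's lemma applies to the second by~\eqref{Convexity}. Hence every test function $\phi\geq0$ satisfies
\[
-\int\phi f'(x^1)\bar A\,dt\leq\limsup_{n\uparrow\infty}\int\phi f'(x_n^1)A_n\,dt\leq\int\phi f'(x^1)A\,dt .
\]
Thus $A_-\leq\bar A$, and the weak lower semicontinuity of the $L^q$-norm yields $\ell_\alpha\|A_-\|_{L^q}^q\leq\cI(x)$.
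\end{proof}

\end{document}
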